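\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\spl}{\langle}
\newcommand{\spr}{\rangle}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lt}{\mathbf{L}^2_t(\Gamma)}
\newcommand{\LO}{\mathbf{L}^2(\Omega)}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Sw}{\mathfrak{S}_{2,\infty}}
\newcommand{\So}{\mathfrak{S}^0_{2,\infty}}
\newcommand{\Rem}{\mathfrak{J}}
\newcommand{\We}{\mathcal{W}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
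\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\title[Electromagnetic Stekloff eigenvalues in rough and absorbing media]{Electromagnetic Stekloff eigenvalues: completeness and Weyl asymptotics for rough and absorbing media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P10, 35P20, 35Q61, 35R30.}
\keywords{Stekloff eigenvalues, Maxwell equations, absorbing media, Weyl law.}

\begin{document}
\begin{abstract}
In [Halla, arXiv:1909.01983 (2019)] it was shown that the Stekloff eigenvalues of the Maxwell equations form two infinite sequences, which tend to zero and to infinity. That result requires real material parameters which equal the identity near the boundary and a shift theorem on the domain, and it excludes countably many frequencies.

We treat every bounded Lipschitz domain, every frequency, and bounded measurable, anisotropic and possibly absorbing media. We prove that both sequences exist, that they have the exact orders $n^{-1/2}$ and $n^{1/2}$, and that the traces of the generalized eigenfunctions are complete up to an explicit finite dimensional space. If the parameters have boundary values almost everywhere which are Hermitian up to a constant phase, then each sequence obeys a Weyl law. Examples show that neither of these two conditions can be omitted.

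The analysis rests on the computation of the principal part of an impedance-to-impedance operator and on a blow-up at almost every boundary point.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Stekloff eigenvalues can be determined from far field data and therefore serve as target signatures in nondestructive testing \cite{CCMM}. For this purpose one would like to know, for realistic materials,
\begin{itemize}
\item whether eigenvalues exist,
\item how they are distributed,
\item and whether the eigenfunctions span the space of boundary data.
\end{itemize}
We study these questions for the electromagnetic problem
\begin{align}\label{eq:strong}
\begin{aligned}
\curl\mu^{-1}\curl u-\omega^2\epsilon u&=0\quad\text{in }\Omega,\\
\nu\times\mu^{-1}\curl u+\lambda\,\nu\times(u\times\nu)&=0\quad\text{on }\Gamma:=\partial\Omega.
\end{aligned}
\end{align}
It goes back to Cama\~no, Lackner and Monk \cite{CLM}, who found for a homogeneous ball that the eigenvalues accumulate both at zero and at infinity. Halla analyzed the Fredholm property in \cite{Halla21}. In \cite[Proposition~6.1]{Halla19} he proved that the non-zero spectrum consists of an infinite negative sequence tending to zero and an infinite positive sequence tending to infinity. He assumes that $\epsilon,\mu$ are real, symmetric and equal to the identity near $\Gamma$, that $\Omega$ admits an $H^{3/2+\delta}$ shift theorem, that unique continuation holds, and that $\omega$ satisfies five non-resonance conditions.

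For absorbing media the existence results known to us concern variants of \eqref{eq:strong} whose boundary condition is altered to restore compactness. Cogar \cite{Cogar} treats a smoothed problem, and Halla \cite{Halla23} treats the modified problem of \cite{CLM} with piecewise $W^{1,\infty}$ coefficients. For the scalar selfadjoint Stekloff problem, Weyl's law on Lipschitz domains is due to Karpukhin, Lagac\'e and Polterovich \cite{KLP} in dimension two and to Rozenblum \cite{Rozenblum} in general, for coefficients which are continuous at the boundary. For \eqref{eq:strong} on general domains we know of no Weyl law, and of no existence result in the presence of absorption.\\

Our main result is Theorem~\ref{thm:main}. Its only standing hypotheses are that $\Omega$ is a bounded Lipschitz domain and that $\epsilon,\mu$ are bounded, with uniformly positive real part and non-negative imaginary part. For every $\omega>0$ we obtain two infinite sequences of eigenvalues with $|\lambda_n^0|\asymp n^{-1/2}$ and $|\lambda_n^\infty|\asymp n^{1/2}$, together with a completeness statement. Under a condition on the boundary values of $\epsilon$ and $\mu$ we determine the asymptotic constants. For instance, if $\epsilon=\mu=I$ near $\Gamma$, then
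\begin{align}\label{eq:vacuum}
\lambda_n^0\sim-\omega^2\sqrt{\frac{|\Gamma|}{4\pi n}},\qquad
\lambda_n^\infty\sim\sqrt{\frac{4\pi n}{|\Gamma|}},
\end{align}
however rough and absorbing the medium is in the interior. We do not estimate the remainders. The method also applies to the modified problem.\\

The article proceeds as follows. Section~\ref{sec:setting} contains the notation, the assumptions and the results which we quote. In Section~\ref{sec:evp} we reduce \eqref{eq:strong} to a contraction on the boundary and compute its principal part (Theorem~\ref{thm:principal}). Existence, order and completeness are proved in Section~\ref{sec:spectrum} (Theorem~\ref{thm:existence}), and the Weyl laws in Section~\ref{sec:weyl} (Theorem~\ref{thm:weyl}). Section~\ref{sec:conclusion} contains the main theorem, two counterexamples and the modified problem.

\section{General setting}\label{sec:setting}

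\subsection{Functional analysis}
Hilbert spaces are complex and separable, and scalar products are linear in the first argument. The product $\xi\cdot\eta$ on $\setC^3$ is bilinear. The letters $c,C$ denote positive constants, $x_n\asymp y_n$ means $cy_n\le x_n\le Cy_n$, and $x_n\sim y_n$ means $x_n/y_n\to1$. Let
\[
\Sigma_\theta:=\{te^{i\phi}\colon t\ge0,\ 0\le\phi\le\theta\}.
\]
For a matrix or bounded operator $A$ let $\Re A:=(A+A^*)/2$ and $\Im A:=(A-A^*)/(2i)$. We will use that
\begin{align}\label{eq:kernels}
\ker A=\ker A^*\quad\text{if $\Im A$ is semidefinite.}
\end{align}
Indeed, $Ax=0$ or $A^*x=0$ gives $\spl(\Im A)x,x\spr=0$ and so $(\Im A)x=0$.

For compact $A$ let $s_n(A)$ be the singular values. Let $\tau_n(A)$ be the non-zero eigenvalues, repeated according to algebraic multiplicity, ordered by non-increasing modulus and continued by zeros if necessary. The Schatten classes are denoted by $(\Sch_p,\|\cdot\|_p)$, and
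\[
\Sw:=\{A\colon s_n(A)=O(n^{-1/2})\},\qquad \So:=\{A\colon s_n(A)=o(n^{-1/2})\}.
\]
We quote four results.
\begin{enumerate}[(S1)]
\item (Ky Fan, Weyl; \cite[Chapter~II]{GK1}.) One has $s_{m+n-1}(A+B)\le s_m(A)+s_n(B)$, $s_{m+n-1}(AB)\le s_m(A)s_n(B)$ and $\prod_{j\le n}|\tau_j(A)|\le\prod_{j\le n}s_j(A)$. Consequently, for $A\in\Sw$ we have $\tau_n(A)=O(n^{-1/2})$, and products of $A$ with compact operators lie in $\So$. The upper and lower limits of $n^{1/2}s_n(A)$ are unchanged by perturbations in $\So$.
\item (Keldysh, Lidskii; \cite[Chapter~V, Theorem~6.1]{GK1}.) Let $A$ be compact and injective, let its numerical range lie in a sector with vertex $0$ and opening $\pi/p$, $p\ge1$, and let $s_n(A)=o(n^{-1/p})$. Then the root vectors of $A$ span a dense subspace.
\item (Matsaev; \cite[Chapter~III, \S6]{GK2}.) Fix an orthonormal basis $(e_n)_{n\ge1}$. The map $\mathcal U$ which replaces the matrix of an operator by its strictly upper triangular part is bounded on $\Sch_p$ for $1<p<\infty$.
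\item (\cite[Lemma~5.7.5]{LSZ}, see also \cite[Section~2]{Ponge}.) If $s_n(A)$ and $s_n(B)$ are $O(1/n)$, then $\sum_{j\le n}\big(\tau_j(A+B)-\tau_j(A)-\tau_j(B)\big)=O(1)$.
\end{enumerate}

\subsection{Assumption on the domain and the material parameters}
We call $a\in L^\infty(\Omega)^{3\times3}$ \emph{elliptic} if $\Re a\ge cI$ almost everywhere, and \emph{passive} if in addition $\Im a\ge0$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
$\Omega\subset\setR^3$ is a bounded Lipschitz domain with boundary $\Gamma$ and outer unit normal $\nu$, $\omega>0$, and $\epsilon,\mu$ are passive.
\end{assumption}

Then $\mu^{-1}$ is elliptic and $\Im\mu^{-1}\le0$. We fix $\theta\in[0,\pi/2)$ such that the numerical ranges of $\epsilon(x)$ and $\mu(x)$ lie in $\Sigma_\theta$ for almost all $x$ in some neighborhood of $\Gamma$. Such an angle always exists. If $\epsilon,\mu$ are Hermitian near $\Gamma$, we take $\theta=0$.

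\subsection{Function spaces}
The subscripts $\Omega$ and $\Gamma$ indicate $L^2$ scalar products and norms. On the space $\Lt$ of square integrable tangential fields the rotation $rg:=\nu\times g$ is unitary, and $r^2=-I$. Let $\gamma u:=\nu\times(u\times\nu)$ be the tangential trace and
\begin{align*}
X&:=\{u\in H(\curl;\Omega)\colon\gamma u\in\Lt\},\\
\spl u,v\spr_X&:=\spl\curl u,\curl v\spr_\Omega+\spl u,v\spr_\Omega+\spl\gamma u,\gamma v\spr_\Gamma .
\end{align*}
The trace is defined by requiring
\begin{align}\label{eq:green}
\spl\curl u,v\spr_\Omega-\spl u,\curl v\spr_\Omega=\spl r\gamma u,\gamma v\spr_\Gamma
\end{align}
for all $v\in H^1(\Omega)^3$. Smooth fields are dense in $X$ (\cite{BBCD}, \cite[Chapter~3]{Monk}), so \eqref{eq:green} holds for all $u,v\in X$. For $p\in H^1(\Omega)$ one has $\nabla p\in X$ if and only if $p|_\Gamma\in H^1(\Gamma)$, and then $\gamma\nabla p=\nabla_\Gamma p$, see \cite{BCS}.

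Every $u\in H(\curl;\Omega)$ has a regular decomposition, linear in $u$,
\begin{align}\label{eq:regular}
u=w+\nabla p,\qquad\|w\|_{H^1(\Omega)}+\|p\|_{H^1(\Omega)}\le C\|u\|_{H(\curl;\Omega)}.
\end{align}
To obtain it, extend $u$ to $H(\curl;\setR^3)$ by local flattening and reflection, and put $w:=(1-\Delta)^{-1}(u+\curl\curl u)$ and $p:=-(1-\Delta)^{-1}\div u$.

\subsection{Helmholtz decomposition on the boundary}
Let $H^1_*(\Gamma)$ consist of the functions in $H^1(\Gamma)$ with mean zero on each component of $\Gamma$. Let $P$ be the orthogonal projection of $\Lt$ onto the closed subspace $G:=\nabla_\Gamma H^1_*(\Gamma)$. Formula \eqref{eq:green} for two gradients shows $rG\perp G$. Hence $Q:=rPr^{-1}$ and $P_0:=I-P-Q$ are orthogonal projections as well.

The rank of $P_0$ is finite. Indeed, $g\in\ran P_0$ is orthogonal to $rG$ and thus curl free in each chart. So $g=\nabla_\Gamma p_j$ on each of finitely many coordinate discs, with $\|p_j\|_{H^1}\le C\|g\|_\Gamma$. With a subordinate Lipschitz partition of unity $(\chi_j)$ we get $g=-P_0\sum_jp_j\nabla_\Gamma\chi_j$. By Rellich's theorem the identity on $\ran P_0$ is compact.

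Let $(\kappa_n,\phi_n)_{n\ge1}$ be the eigenpairs of the Laplace--Beltrami operator with form domain $H^1_*(\Gamma)$. The min-max principle in charts gives $\kappa_n\asymp n$. We define an operator $J$ on $\Lt$ by
\[
J\nabla_\Gamma\phi_n:=\kappa_n^{-1/4}\nabla_\Gamma\phi_n,\qquad
Jr\nabla_\Gamma\phi_n:=\kappa_n^{-1/4}r\nabla_\Gamma\phi_n,\qquad JP_0:=P_0 .
\]
It is selfadjoint and injective, it commutes with $P,Q,P_0,r$, and $s_n(J)\asymp n^{-1/4}$. Since $H^{1/2}(\Gamma)=[L^2(\Gamma),H^1(\Gamma)]_{1/2}$, we have $\|J\nabla_\Gamma f\|_\Gamma\asymp\|f\|_{H^{1/2}(\Gamma)}$ on $H^1_*(\Gamma)$. Our remainder terms will belong to
\[
\Rem:=\{J\mathsf CJ\colon\mathsf C\text{ compact on }\Lt\}\subset\So .
\]

\subsection{Liftings and compact embeddings}
Let $a$ be elliptic. For $f\in H^{1/2}(\Gamma)$ let $E_af\in H^1(\Omega)$ solve $\div(a\nabla E_af)=0$ with trace $f$. Define $L_a\colon\Lt\to\LO$ by
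\[
L_ag:=\nabla E_af,\qquad\text{where }f\in H^1_*(\Gamma),\ \nabla_\Gamma f=Pg .
\]
Then $L_ag\in X$, $\gamma L_ag=Pg$ and $\|L_ag\|_\Omega\asymp\|JPg\|_\Gamma$. Thus $L_a=\tilde L_aJ$, where $\tilde L_a=\tilde L_aP$ is bounded, and bounded below on $G$. The operator
\begin{align}\label{eq:K}
K_a:=L_a^*aL_a=J\tilde L_a^*a\tilde L_aJ
\end{align}
on $\Lt$ satisfies $K_a=PK_aP$ and $\Re K_a\ge cJ^2P$. Therefore
\begin{align}\label{eq:sK}
s_n(K_a)\asymp n^{-1/2}.
\end{align}

\begin{lemma}\label{lem:trace}
For $f\in\Lt$ and $v\in X$ we have $|\spl(I-P)f,\gamma v\spr_\Gamma|\le C\|Jf\|_\Gamma\|v\|_X$. In particular $(I-P)\gamma\colon X\to\Lt$ is compact.
\end{lemma}
\begin{proof}
Since $Qf=r\gamma L_Ir^{-1}f$, \eqref{eq:green} gives $\spl Qf,\gamma v\spr_\Gamma=-\spl L_Ir^{-1}f,\curl v\spr_\Omega$. Together with $P_0f=P_0Jf$ this proves the estimate. It shows that the adjoint of $(I-P)\gamma$ factors through the compact operator $J$.
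\end{proof}

The next lemma is a variant of Weber's compactness theorem \cite{Weber}.

\begin{lemma}\label{lem:compact}
For elliptic $a$ the space $X_a:=\{u\in X\colon\div(au)=0\}$ is compactly embedded in $\LO$.
\end{lemma}
\begin{proof}
Decompose $u\in X_a$ as in \eqref{eq:regular}. Then $\nabla p\in X$ and $\|p\|_{H^1(\Gamma)}\le C\|u\|_X$. The field $u-w-\nabla E_I(p|_\Gamma)$ lies in $\nabla H^1_0(\Omega)$ and is thus orthogonal to $au$. Ellipticity yields $\|u\|_\Omega\le C(\|w\|_\Omega+\|p\|_{H^{1/2}(\Gamma)})$. The embeddings $H^1(\Omega)\subset L^2(\Omega)$ and $H^1(\Gamma)\subset H^{1/2}(\Gamma)$ are compact, and the claim follows.
\end{proof}

\section{The electromagnetic Stekloff eigenvalue problem}\label{sec:evp}
The weak form of \eqref{eq:strong} is $A(\lambda)u=0$, where
\[
\spl A(\lambda)u,v\spr_X:=\spl\mu^{-1}\curl u,\curl v\spr_\Omega-\omega^2\spl\epsilon u,v\spr_\Omega-\lambda\spl\gamma u,\gamma v\spr_\Gamma,\qquad u,v\in X.
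\]
The sign of $\lambda$ is that of \cite{Halla19}. We have $A(\lambda)=A(0)-\lambda\gamma^*\gamma$ and $\Im A(0)\le0$.

\subsection{Fredholm property}
The space $N:=\ker A(0)\cap\ker\gamma$ consists of the solutions of the differential equation whose electric and magnetic tangential traces both vanish. The unique continuation hypothesis \cite[Assumption~2.4]{Halla19} says precisely that $N=\{0\}$. It can fail for rough anisotropic media \cite{Demchenko}, and we do not impose it. By \eqref{eq:kernels}, $N$ is annihilated by $A(\lambda)$ and $A(\lambda)^*$ for every $\lambda$. We discard these trivial solutions and study the restriction $\hat A(\lambda)$ of $A(\lambda)$ to $N^\perp$. If unique continuation holds, then $\hat A=A$.

The spectrum is the set of $\lambda$ for which $\hat A(\lambda)$ is not bijective. The generalized eigenfunctions at $\lambda$ are the members of chains $u_0,\dots,u_k\in N^\perp$ with $\hat A(\lambda)u_0=0$ and $\hat A(\lambda)u_j=\gamma^*\gamma u_{j-1}$. The dimension of their span is the algebraic multiplicity.

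As in \cite{Halla19,Halla21} we split $X$ into three subspaces. Our first subspace is defined through the tangential instead of the normal trace, so that no regularity theory is needed.

\begin{theorem}\label{thm:fredholm}
$A(\lambda)$ is Fredholm if and only if $\lambda\ne0$, and then its index is zero. The space $N$ is finite dimensional, and $\hat A(\lambda)$ is bijective for $\Im\lambda>0$.
\end{theorem}
\begin{proof}
Let $V:=\{v\in X_\epsilon\colon P\gamma v=0\}$, $W_1:=L_\epsilon G$ and $W_2:=\nabla H^1_0(\Omega)$. Given $u\in X$, put $w_1:=L_\epsilon\gamma u$, let $w_2\in W_2$ solve $\div(\epsilon(u-w_2))=0$, and put $v:=u-w_1-w_2$. This gives the topological direct sum $X=V\oplus W_1\oplus W_2$. By Lemmas~\ref{lem:trace} and~\ref{lem:compact} the trace on $V$ and the embedding $V\oplus W_1\subset\LO$ are compact. Hence $\spl A(\lambda)u,u'\spr_X$ differs by a compact form from
\begin{multline*}
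\big[\spl\mu^{-1}\curl v,\curl v'\spr_\Omega+\spl v,v'\spr_\Omega+\spl\gamma v,\gamma v'\spr_\Gamma\big]\\
-\lambda\spl\gamma w_1,\gamma w_1'\spr_\Gamma-\omega^2\spl\epsilon w_2,w_2'\spr_\Omega .
\end{multline*}
This form is block diagonal, and its first and third blocks are coercive. On the infinite dimensional space $W_1$ we have $\|\gamma w_1\|_\Gamma\asymp\|w_1\|_X$. The first claim follows. If $\Im\lambda>0$ and $A(\lambda)u=0$, the imaginary part of $\spl A(\lambda)u,u\spr_X=0$ gives $\gamma u=0$. Thus $\ker A(\lambda)=N$, which proves the other claims.
\end{proof}

\subsection{Reduction to the boundary}
For $f\in\Lt$ the field $u:=\hat A(i\omega)^{-1}\gamma^*f$ solves the impedance problem
\begin{align}\label{eq:imp}
\spl A(i\omega)u,v\spr_X=\spl f,\gamma v\spr_\Gamma\quad\text{for all }v\in X.
\end{align}
All solutions of \eqref{eq:imp} in $X$ have the same trace. We set
\[
Rf:=\gamma u,\qquad U:=I+2i\omega R,\qquad\mathcal D:=\ker R=\ker(U-I).
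\]
By \eqref{eq:green}, $\mathcal D$ consists of those traces $\nu\times\mu^{-1}\curl u$ of solutions of the differential equation with $\gamma u=0$ which belong to $\Lt$. In particular $\mathcal D=\{0\}$ unless $\omega$ is an eigenfrequency of the perfectly conducting cavity.

\begin{lemma}\label{lem:U}
$U$ is a contraction, and an isometry if $\epsilon,\mu$ are Hermitian. For $\lambda\ne i\omega$ the trace $\gamma$ maps the span of the generalized eigenfunctions at $\lambda$ bijectively onto the root space of $U$ at $(\lambda+i\omega)/(\lambda-i\omega)$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:imp} with $v=u$ gives
\[
\|Uf\|_\Gamma^2-\|f\|_\Gamma^2=4\omega\Im\spl f,\gamma u\spr_\Gamma+4\omega^2\|\gamma u\|_\Gamma^2=4\omega\Im\spl A(0)u,u\spr_X ,
\]
which proves the first claim. Let $Z:=\hat A(i\omega)^{-1}\gamma^*$. Since $\hat A(\lambda)=\hat A(i\omega)(I-(\lambda-i\omega)Z\gamma)$, the generalized eigenfunctions span the root space of $Z\gamma$ at $(\lambda-i\omega)^{-1}\ne0$. It is mapped by $\gamma$ bijectively onto the corresponding root space of $\gamma Z=R$.
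\end{proof}

The next theorem separates the roles of $\epsilon$ and $\mu$. We write $K_\mu':=rK_\mu r^{-1}$, so that $K'_\mu=QK'_\mu Q$.

\begin{theorem}\label{thm:principal}
We have $U\in I-2P+2i\omega(K_\mu'-K_\epsilon)+\Rem$. The operator $T:=(U^2-I)/(4i\omega)$ satisfies
\begin{align}\label{eq:T}
T\in K_\epsilon+K_\mu'+\Rem,\qquad\Im T\ge0 .
\end{align}
\end{theorem}
\begin{proof}
\textit{Step 1.} Let $u=\hat A(i\omega)^{-1}\gamma^*f$ and $u':=u+(i\omega)^{-1}L_\epsilon f$. Then
\[
\spl A(i\omega)u',v\spr_X=\spl(I-P)f,\gamma v\spr_\Gamma+i\omega\spl\epsilon L_\epsilon f,v\spr_\Omega .
\]
By Lemma~\ref{lem:trace} the right side is bounded by $C\|Jf\|_\Gamma\|v\|_X$. This controls the component of $u'$ in $N^\perp$. For $v\in N$ we have $\spl u',v\spr_X=(i\omega)^{-1}\spl L_\epsilon f,v\spr_\Omega$. Hence $\|u'\|_X\le C\|Jf\|_\Gamma$. Testing \eqref{eq:imp} with $\nabla H^1_0(\Omega)$ shows $u'\in X_\epsilon$. By Lemma~\ref{lem:compact} we can therefore write $u'=\mathsf CJf$ with a compact operator $\mathsf C\colon\Lt\to\LO$.

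Now we test \eqref{eq:imp} with $v=L_\epsilon g$, $g\in\Lt$, and obtain
\[
P(I+U)f=-2\omega^2L_\epsilon^*\epsilon u=-2i\omega K_\epsilon f-2\omega^2J\tilde L_\epsilon^*\epsilon\,\mathsf CJf .
\]
Moreover $P_0(U-I)f=2i\omega JP_0\gamma u'$, and $P_0$ has finite rank. Thus
\begin{align}\label{eq:rows}
PU\in-P-2i\omega K_\epsilon+\Rem,\qquad P_0U\in P_0+\Rem .
\end{align}

\textit{Step 2.} We use the classical duality of the electric and the magnetic field. Let $\tilde A,\tilde U$ be defined with $\epsilon$ and $\mu$ interchanged, and let $\tilde u:=(i\omega)^{-1}\mu^{-1}\curl u$. By \eqref{eq:imp} and \eqref{eq:green},
\[
\curl\tilde u=-i\omega\epsilon u,\qquad\tilde u\in X,\qquad i\omega\gamma\tilde u=rf+i\omega r\gamma u .
\]
Hence for $v\in X$
\[
\spl\tilde A(i\omega)\tilde u,v\spr_X=i\omega\big(\spl\curl u,v\spr_\Omega-\spl u,\curl v\spr_\Omega-\spl\gamma\tilde u,\gamma v\spr_\Gamma\big)=\spl-rf,\gamma v\spr_\Gamma .
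\]
It follows that $\tilde U(-rf)=-rf+2i\omega\gamma\tilde u=rUf$, that is, $\tilde U=-rUr^{-1}$. We apply the first relation of \eqref{eq:rows} to $\tilde U$ and conjugate with $r$. The result is $QU\in Q+2i\omega K'_\mu+\Rem$. Adding this to \eqref{eq:rows} gives the formula for $U$.

\textit{Step 3.} We square this formula. We have $(I-2P)^2=I$, the operator $I-2P$ acts from both sides as $-1$ on $K_\epsilon$ and as $1$ on $K_\mu'$, and $(U-I+2P)^2\in\Rem$. This gives the first part of \eqref{eq:T}. Finally $4\omega\Im T=\Re(I-U^2)\ge0$ by Lemma~\ref{lem:U}.
\end{proof}

\section{Spectrum in the neighborhoods of zero and infinity}\label{sec:spectrum}
The operator $T$ lies in $\Sw$, and for this class (S2) requires an opening angle below $\pi/2$. Passivity gives exactly this for the principal part of $T$. We first show in an abstract setting how to absorb the remainder and how to count the eigenvalues. Then we separate the two sequences.

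\subsection{Two abstract lemmas}
\begin{assumption}\label{ass:abstract}
$H$ is a Hilbert space and $J$ is selfadjoint and injective on $H$ with $s_n(J)=O(n^{-1/4})$. Further, $T=J(B+\mathsf C)J$ and $\Im T\ge0$. Here $\mathsf C$ is compact, $B$ is bounded, $\Re B\ge cI$, and the numerical range of $B$ lies in $\Sigma_\theta$, $\theta<\pi/2$.
\end{assumption}

\begin{lemma}\label{lem:sector}
Let Assumption~\ref{ass:abstract} hold and $\theta<\vartheta<\pi/2$. Then $\dim\ker T<\infty$. There is $t_0>0$ such that for $t\ge t_0$ the operator $I+tT$ is bijective and the numerical range of $T(I+tT)^{-1}$ lies in $\Sigma_\vartheta$.
\end{lemma}
\begin{proof}
The operator $M:=B+\mathsf C$ is Fredholm, so $\dim\ker T<\infty$. Since $J$ has dense range, $\Im M\ge0$, and \eqref{eq:kernels} gives $\ran M\subset H_1:=(\ker M)^\perp$. For every $\delta>0$ there is $C_\delta$ with
\begin{align}\label{eq:ehrling}
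|\spl\mathsf Cw,w\spr|\le\delta\|w\|^2+C_\delta\|JMw\|^2\quad\text{for all }w\in H_1 .
\end{align}
Otherwise there are unit vectors $w_k\in H_1$ with $JMw_k\to0$ and $|\spl\mathsf Cw_k,w_k\spr|>\delta$. As $JM$ is injective on $H_1$, they tend weakly to zero, which contradicts the compactness of $\mathsf C$.

Let $x\in H$ and let $w$ be the orthogonal projection of $Jx$ onto $H_1$. Then $Tx=JMw$ and
\[
q:=\spl Tx,(I+tT)x\spr=\spl Mw,w\spr+t\|JMw\|^2 .
\]
So $\Im q\ge0$, and with $m:=\tan\vartheta$
\[
m\Re q-\Im q\ge c(m-\tan\theta)\|w\|^2-(m+1)|\spl\mathsf Cw,w\spr|+mt\|JMw\|^2 .
\]
By \eqref{eq:ehrling} the right side is at least $c'\|w\|^2$ with $c'>0$, for all sufficiently large $t$. Hence $q\in\Sigma_\vartheta$. If $(I+tT)x=0$, then $w=0$, $Tx=0$ and $x=0$. So $I+tT$ is injective, and it is bijective because $T$ is compact.
\end{proof}

For elliptic pseudodifferential operators, eigenvalue bounds of exact order under an angle condition are due to Agranovich and Markus \cite{AM}. In part (b) below we derive such a bound from (S3). Part (c) is a statement of Keldysh type, compare \cite[Chapter~V]{GK1}.

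\begin{lemma}\label{lem:abstract}
Let Assumption~\ref{ass:abstract} hold. Let $Y\subset(\ker T)^\perp$ be a closed $T$-invariant subspace such that $T_Y:=T|_Y$ satisfies $s_n(T_Y)\ge cn^{-1/2}$. Write $\tau_n:=\tau_n(T_Y)$.
\begin{enumerate}[(a)]
\item The root vectors of $T_Y$ span a dense subspace of $Y$. All $\tau_n$ are non-zero, and all accumulation points of $\tau_n/|\tau_n|$ lie in $\Sigma_\theta$.
\item $|\tau_n|\asymp n^{-1/2}$.
\item If $\Im(e^{-i\alpha}T_Y)\in\So$ for some $\alpha\in\setR$, then $n^{1/2}|\tau_n|$ and $n^{1/2}s_n(T_Y)$ have the same upper limit and the same lower limit.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\vartheta,t_0$ as in Lemma~\ref{lem:sector}. For $t\ge t_0$ the operator $I+tT_Y$ is injective and hence bijective on $Y$. The operator
\[
F_t:=e^{-i\vartheta/2}T_Y(I+tT_Y)^{-1}\in\Sw
\]
is injective, has the same root vectors as $T_Y$, and satisfies
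\begin{align}\label{eq:kappa}
\pm\Im F_t\le\kappa\Re F_t,\qquad\kappa:=\tan(\vartheta/2)<1 .
\end{align}

\textit{(a)} Density follows from (S2) with $p=\pi/\vartheta>2$. Since $\dim Y=\infty$, there are infinitely many non-zero eigenvalues. We have $\tau_n/(1+t_0\tau_n)\in\Sigma_\vartheta$ and $\tau_n\to0$, and $\vartheta>\theta$ is arbitrary. This proves (a).

Orthonormalizing Jordan bases of the root spaces, we get an orthonormal basis of $Y$ in which $T_Y$ is upper triangular with diagonal $(\tau_n)$. Matrices refer to this basis from now on.

\textit{(b)} The upper bound is contained in (S1). Let $\mathcal H$ multiply the matrix entry $(j,k)$ by $i\operatorname{sgn}(k-j)$. It is a contraction on $\Sch_2$ and, by (S3), bounded on $\Sch_4$. By complex interpolation we can fix $p>2$ so close to $2$ that its norm $h_p$ on $\Sch_p$ satisfies $\kappa h_p<1$. Since $F_t$ is upper triangular,
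\[
\Re F_t=\Re\diag F_t+\mathcal H(\Im F_t).
\]
Evaluating \eqref{eq:kappa} on an orthonormal eigenbasis of $\Im F_t$ gives $\|\Im F_t\|_p\le\kappa\|\Re F_t\|_p$. Thus $(1-\kappa h_p)\|\Re F_t\|_p\le\|\diag F_t\|_p$, and with $C$ independent of $n$ and $t$
\begin{align}\label{eq:reverse}
n\,s_n(F_t)^p\le\|F_t\|_p^p\le C\sum_j|z_j|^p,\qquad z_j:=\frac{\tau_j}{1+t\tau_j}.
\end{align}

We choose $t=n^{1/2}\ge2t_0$. On some $n$-dimensional subspace $\|x\|\le\|T_Yx\|/s_n(T_Y)$, and there $\|(I+tT_Y)x\|\le Cn^{1/2}\|T_Yx\|$. Hence $s_n(F_t)\ge cn^{-1/2}$. On the other hand $\Re(\tau_j^{-1}+t_0)\ge0$ implies $|z_j|\le2/t$, and then $z_j=\tau_j(1-tz_j)$ implies $|z_j|\le3|\tau_j|$. So for every $m\ge1$, \eqref{eq:reverse} yields
\[
cn^{1-p/2}\le mn^{-p/2}+\sum_{j>m}\min\{|\tau_m|,Cj^{-1/2}\}^p\le mn^{-p/2}+C|\tau_m|^{p-2}.
\]
Take $n=km$ with a fixed integer $k\ge\max\{2/c,4t_0^2\}$. Then the first term on the right is absorbed, and we obtain $|\tau_m|\ge c'm^{-1/2}$.

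\textit{(c)} Let $F:=\Im(e^{-i\alpha}T_Y)$. Triangularity gives $T_Y-\diag(\tau_n)=2ie^{i\alpha}\mathcal U(F)$. Cut the singular value expansion of $F$ after $n$ terms, $F=F'+F''$. Then $\|F'\|_{3/2}=o(n^{1/6})$ and $\|F''\|_3=o(n^{-1/6})$. By (S3),
\[
s_{2n}(\mathcal U(F))\le n^{-2/3}\|\mathcal U(F')\|_{3/2}+n^{-1/3}\|\mathcal U(F'')\|_3=o(n^{-1/2}).
\]
So $T_Y-\diag(\tau_n)\in\So$, and the claim follows from (S1).
\end{proof}

\subsection{The two sequences of eigenvalues}
We return to the operators $U$ and $T$ of Section~\ref{sec:evp}.

\begin{lemma}\label{lem:split}
$T$ satisfies Assumption~\ref{ass:abstract}. There are closed $U$-invariant subspaces $Y_0,Y_\infty$ with
\begin{align}\label{eq:split}
\ker T=\mathcal D\oplus^\perp\ker(U+I),\qquad(\ker T)^\perp=Y_0\oplus Y_\infty ,
\end{align}
such that the root space of $U$ at $\zeta\ne\pm1$ lies in $Y_0$ if $\Re\zeta<0$ and in $Y_\infty$ if $\Re\zeta\ge0$. The orthogonal projections onto these subspaces satisfy
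\begin{align}\label{eq:TY}
TP_{Y_0}\in K_\epsilon+\So,\qquad TP_{Y_\infty}\in K'_\mu+\So .
\end{align}
\end{lemma}
\begin{proof}
\textit{Step 1.} For $a\in\{\epsilon,\mu\}$ let $a'$ equal $a$ in the neighborhood of $\Gamma$ used to define $\theta$, and $I$ elsewhere. Then $a-a'$ has compact support in $\Omega$, and $(a-a')\tilde L_a$ is compact by Caccioppoli's inequality and Rellich's theorem. By \eqref{eq:K} and \eqref{eq:T}, Assumption~\ref{ass:abstract} holds with
\[
B:=\tilde L_\epsilon^*\epsilon'\tilde L_\epsilon+r\tilde L_\mu^*\mu'\tilde L_\mu r^{-1}+P_0 .
\]

\textit{Step 2.} Since $U$ is a contraction, $\ker(U\mp I)=\ker(U^*\mp I)$. These two spaces are therefore orthogonal and reduce $U$, and their sum is $\ker T$. As $U-(I-2P)$ is compact, the spectrum of $U$ outside $\pm1$ consists of isolated eigenvalues of finite algebraic multiplicity. Let $\Pi$ be the Riesz projection for the part of the spectrum in $\{\Re\zeta<0\}$. The resolvents of $U$ and $I-2P$ differ by compact operators, so $\Pi-P$ is compact. Let $Y_0$ and $Y_\infty$ be the ranges of the idempotents
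\[
\Pi_0:=\Pi(I-P_{\ker T}),\qquad\Pi_\infty:=(I-\Pi)(I-P_{\ker T}).
\]
This gives \eqref{eq:split} and the claim on the root spaces.

The differences $\Pi_0-P$ and $\Pi_\infty-Q$ are compact. The identity $\Pi_j-P_{Y_j}=P_{Y_j}(\Pi_j-\Pi_j^*)$, $j\in\{0,\infty\}$, shows that $P_{Y_0}-P$ and $P_{Y_\infty}-Q$ are compact too. Now \eqref{eq:TY} follows from \eqref{eq:T} and (S1).
\end{proof}

We list the eigenvalues of $\hat A(\cdot)$ with $0<|\lambda|<\omega$ as $(\lambda_n^0)$, by non-increasing modulus. We list those with $|\lambda|\ge\omega$ as $(\lambda_n^\infty)$, by non-decreasing modulus. In both lists they are repeated according to algebraic multiplicity.

\begin{theorem}\label{thm:existence}
Both lists are infinite sequences, and
\[
|\lambda_n^0|\asymp n^{-1/2},\qquad|\lambda_n^\infty|\asymp n^{1/2}.
\]
All accumulation points of $-\lambda_n^0/|\lambda_n^0|$ and of $|\lambda_n^\infty|/\lambda_n^\infty$ lie in $\Sigma_\theta$. The space $\mathcal D$ is finite dimensional. The traces of the generalized eigenfunctions, including those at $\lambda=0$, span a dense subspace of $\mathcal D^\perp$.
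\end{theorem}
\begin{proof}
For $\zeta=(\lambda+i\omega)/(\lambda-i\omega)$ we have $\Re\zeta<0$ if and only if $|\lambda|<\omega$, and $\zeta=-1$ if and only if $\lambda=0$. Further,
\[
\frac{\zeta^2-1}{4i\omega}=\frac{\lambda}{(\lambda-i\omega)^2}=:\tau(\lambda).
\]
A root space of $T_{Y_j}$ is finite dimensional and $U$-invariant, so it is a sum of root spaces of $U$. By Lemmas~\ref{lem:U} and~\ref{lem:split}, the list $(\tau(\lambda_n^j))_n$ is thus a rearrangement of the eigenvalues of $T_{Y_j}$, for $j\in\{0,\infty\}$.

The operator $TP_{Y_j}$ is the extension of $T_{Y_j}$ by zero. By \eqref{eq:TY} and \eqref{eq:sK}, Lemma~\ref{lem:abstract} applies to $Y_0$ and $Y_\infty$. So both lists are infinite. They tend to $0$ and $\infty$, because the eigenvalues of $U$ accumulate only at $\pm1$. We have
\begin{align}\label{eq:tau}
\tau(\lambda)=-\omega^{-2}\lambda+O(|\lambda|^2)\ \text{ at }0,\qquad\tau(\lambda)=\lambda^{-1}+O(|\lambda|^{-2})\ \text{ at }\infty .
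\end{align}
Asymptotic equivalence of positive null sequences is preserved by non-increasing rearrangement. Hence
\begin{align}\label{eq:compare}
|\tau_n(T_{Y_0})|\sim\omega^{-2}|\lambda_n^0|,\qquad|\tau_n(T_{Y_\infty})|\sim|\lambda_n^\infty|^{-1}.
\end{align}
All claims now follow from Lemma~\ref{lem:sector}, Lemma~\ref{lem:abstract}(a),(b) and \eqref{eq:split}.
\end{proof}

\section{Weyl asymptotics}\label{sec:weyl}
By \eqref{eq:TY} it remains to study $K_a$. This is a scalar problem, which compares the Dirichlet-to-Neumann form with the Laplace--Beltrami form. We say that $a$ \emph{has boundary values} if for almost every $x\in\Gamma$ there is a matrix $a(x)$ with
\begin{align}\label{eq:bv}
\lim_{\rho\to0}\rho^{-3}\int_{\Omega\cap B_\rho(x)}|a(x')-a(x)|\dd x'=0 .
\end{align}
This is the case if $a$ is continuous at almost every boundary point, or if $a$ has bounded variation near $\Gamma$.

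\subsection{The boundary symbol}
Let $a$ be elliptic with boundary values. Fix $x\in\Gamma$ at which $a=a(x)$ and $\nu=\nu(x)$ exist. For a real tangent vector $\xi\in T_x\Gamma\setminus\{0\}$ consider
\[
k\cdot ak=0,\qquad k:=i\xi+\varrho\nu .
\]
This quadratic equation for $\varrho$ has no purely imaginary root. Deforming $a$ linearly into $I$ shows that exactly one root has $\Re\varrho>0$, and we take this one. Then $x'\mapsto e^{k\cdot x'}$ is $a(x)$-harmonic and decays into the half space $\{x'\cdot\nu<0\}$. Its conormal derivative gives the symbol
\begin{align}\label{eq:beta}
\beta_a(x,\xi):=\nu\cdot ak=\frac{\bar k\cdot ak}{2\Re\varrho},
\end{align}
where we used $\bar k=2(\Re\varrho)\nu-k$. It is smooth and positively homogeneous of degree one in $\xi\ne0$. With $a_\pm:=(a\pm a^\top)/2$ the quadratic equation gives
\[
\beta_a=\sqrt{(\nu\cdot a_+\nu)(\xi\cdot a_+\xi)-(\nu\cdot a_+\xi)^2}+i\,\nu\cdot a_-\xi .
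\]
The root is $\beta_{a_+}$, which has positive real part by \eqref{eq:beta}. So it is even in $\xi$, and $\beta_{a^*}=\overline{\beta_a}$. For a function $b(x,\xi)$ we abbreviate
\[
[b]:=\frac1{8\pi^2}\int_\Gamma\int_{\{\xi\in T_x\Gamma\colon|\xi|=1\}}b(x,\xi)\dd\xi\dd S(x).
\]
Integrating over the circle, we find
\begin{align}\label{eq:W}
\We(a):=[\beta_a^2]=\frac1{8\pi}\int_\Gamma\Big((\nu\cdot a\nu)\Tr a-\frac{a\nu\cdot a\nu+a^\top\nu\cdot a^\top\nu}{2}\Big)\dd S .
\end{align}
For scalar $a$ this is $\frac1{4\pi}\int_\Gamma a^2\dd S$.

\subsection{The scalar problem}
The next proposition is a counterpart of Rozenblum's theorem \cite{Rozenblum}, which is proved there by approximation with smooth problems. We instead combine a blow-up, in the form of a stability and consistency argument, with the familiar computation of traces by localized states.

\begin{proposition}\label{prop:scalar}
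Let $a$ be elliptic with boundary values and $\phi\in\setR$. Let $n(h)$ be the number of eigenvalues of $\Re(e^{-i\phi}K_a)$ which are larger than $h$, and let $b:=\Re(e^{-i\phi}\beta_a)$. Then
\[
\lim_{h\to0+}h^2n(h)=\big[\max\{b,0\}^2\big].
\]
\end{proposition}
\begin{proof}
\textit{Step 1: a resolvent.} Let $d_a(f,f'):=\spl a\nabla E_af,\nabla E_af'\spr_\Omega$. For every $p\in H^1(\Omega)$ with trace $f$ we have
\begin{align}\label{eq:anyext}
d_a(f,f')=\spl a\nabla p,\nabla E_{a^*}f'\spr_\Omega ,
\end{align}
and the adjoint form of $d_a$ is $d_{a^*}$. The Hermitian form $d:=(e^{-i\phi}d_a+e^{i\phi}d_{a^*})/2$ satisfies $|d(f,f)|\le C\|f\|_\Gamma\|f\|_{H^1(\Gamma)}$. For $0<h\le1$ and $f,f'\in H^1(\Gamma)$ put
\begin{align*}
\|f\|_h^2&:=\|f\|_\Gamma^2+h^2\|\nabla_\Gamma f\|_\Gamma^2,\\
q_h(f,f')&:=h^2\spl\nabla_\Gamma f,\nabla_\Gamma f'\spr_\Gamma-h\,d(f,f')+c_0\spl f,f'\spr_\Gamma,\\
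m(x,\xi)&:=|\xi|^2-b(x,\xi)+c_0 .
\end{align*}
We fix $c_0$, independent of $h$, so large that $q_h(f,f)\ge\frac12\|f\|_h^2$ and $m\ge\frac12(1+|\xi|^2)$. Let $Z_h$ be the inverse of the selfadjoint operator in $L^2(\Gamma)$ defined by $q_h$. Then $0\le Z_h\le2$.

The number of eigenvalues of $Z_h$ above $1/c_0$ is the maximal dimension of a subspace of $H^1(\Gamma)$ on which $d(f,f)-h\|\nabla_\Gamma f\|_\Gamma^2$ is positive definite. With $H^1_*(\Gamma)$ in place of $H^1(\Gamma)$ this dimension is $n(h)$. So the two numbers differ at most by the number of components of $\Gamma$. We shall prove
\begin{align}\label{eq:szego}
\lim_{h\to0}h^2\Tr F(Z_h)=\frac1{4\pi^2}\int_\Gamma\int_{T_x\Gamma}F(1/m(x,\xi))\dd\xi\dd S(x)
\end{align}
for every real $F\in C[0,2]$ which vanishes near $0$. This suffices. Indeed, $\{m=c_0\}$ is a null set, so \eqref{eq:szego} extends to the indicator function of $(1/c_0,2]$ by approximation from both sides. For this function the right side equals $[\max\{b,0\}^2]$, by polar coordinates.

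\textit{Step 2: blow-up.} After a rigid motion a boundary chart has the form $\Phi(y,s)=(y,\varphi(y)+s)$, where $\varphi$ is Lipschitz, $y$ lies in a disc and $s>0$ corresponds to $\Omega$. The Jacobian $\Phi'$ depends only on $y$, and $\det\Phi'=1$. Let $g(y)$ be the metric of $\Gamma$ and $\sigma:=\sqrt{\det g}$.

Fix $x=\Phi(y_0,0)$ such that $y_0$ is a Lebesgue point of $\nabla\varphi$ and \eqref{eq:bv} holds. Almost every $x$ in the chart is of this kind. The subscript $0$ denotes values at $y_0$. We identify $\xi\in T_x\Gamma$ with $\eta\in\setR^2$ through $\eta_j=\xi\cdot\Phi'_0e_j$. Then $|\xi|^2=\eta\cdot g_0^{-1}\eta$ and $\mathrm d\xi=\sigma_0^{-1}\mathrm d\eta$. In this way $m(x,\cdot)$ and $\beta_a(x,\cdot)$ define Fourier multipliers $m(D)$ and $\beta_a(D)$ on $\setR^2$.

Let $\chi(y,s)$ be a smooth cutoff in the chart which equals $1$ near $(y_0,0)$. Put
\[
\Phi_h(z,s):=\Phi(y_0+hz,hs),\qquad\chi_h(z,s):=\chi(y_0+hz,hs).
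\]
Define $I_h\colon L^2(\setR^2)\to L^2(\Gamma)$ by $(I_h\psi)(\Phi_h(z,0)):=h^{-1}\chi_h(z,0)\psi(z)$, and by zero outside the chart. These maps are uniformly bounded, and $\spl I_h\psi,I_h\psi'\spr_\Gamma\to\sigma_0\spl\psi,\psi'\spr_{\setR^2}$. We claim that if $\hat\psi\in C_0^\infty(\setR^2\setminus\{0\})$, then
\begin{align}\label{eq:consistent}
q_h(I_h\psi,f)=\spl I_hm(D)\psi,f\spr_\Gamma+o(1)\|f\|_h\quad\text{uniformly in }f\in H^1(\Gamma).
\end{align}

To see this let $p_h:=h(E_{a^*}f)\circ\Phi_h$ and $f_h:=p_h(\cdot,0)$. Scaling and the inequality $h\|f\|^2_{H^{1/2}(\Gamma)}\le C\|f\|_h^2$ give, on the rescaled chart,
\begin{align}\label{eq:scaled}
\|f_h\|_{H^1}+\|\nabla p_h\|_{L^2}+h\|p_h\|_{L^2}\le C\|f\|_h .
\end{align}
With $k=k(\eta)$ as in \eqref{eq:beta} let
\[
\Psi(z,s):=\frac1{4\pi^2}\int\hat\psi(\eta)\exp\big(k\cdot\Phi_0'(z,s)^\top\big)\dd\eta,\qquad s\ge0 .
\]
This function and its derivatives decay rapidly, and $\Psi(\cdot,0)=\psi$. It solves $\div(a_0\nabla\Psi)=0$ for $a_0:=\Phi_0'^{-1}a(x)\Phi_0'^{-\top}$, and its outer conormal derivative at $s=0$ is $\sigma_0\beta_a(D)\psi$. By \eqref{eq:anyext},
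\[
h\,d_a(I_h\psi,f)=\int_{s>0}a_h\nabla(\chi_h\Psi)\cdot\nabla\bar p_h ,\qquad
a_h(z,s):=\big(\Phi'^{-1}(a\circ\Phi)\Phi'^{-\top}\big)(y_0+hz,hs).
\]
The matrices $a_h$ are uniformly bounded, and by the choice of $x$ they tend to $a_0$ in $L^1$ on bounded sets. Hence $(a_h-a_0)\nabla(\chi_h\Psi)\to0$ in $L^2$. We replace $a_h$ by $a_0$ and integrate by parts. The terms containing derivatives of $\chi_h$ are supported in $\{|(z,s)|\ge c/h\}$. They are negligible by \eqref{eq:scaled} and the decay of $\Psi$. Thus
\begin{align*}
h\,d_a(I_h\psi,f)&=\sigma_0\int\chi_h(\cdot,0)\,(\beta_a(D)\psi)\,\bar f_h\dd z+o(1)\|f\|_h\\
&=\spl I_h\beta_a(D)\psi,f\spr_\Gamma+o(1)\|f\|_h .
\end{align*}
The same holds for $a^*$. In the same way, in
\[
h^2\spl\nabla_\Gamma I_h\psi,\nabla_\Gamma f\spr_\Gamma=\int(\sigma g^{-1})(y_0+hz)\,\nabla\big(\chi_h(\cdot,0)\psi\big)\cdot\nabla\bar f_h\dd z
\]
we freeze the coefficient at $y_0$ and integrate by parts, which produces the multiplier $|\xi|^2$. This proves \eqref{eq:consistent}.

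Inserting $f=I_h\psi-Z_hI_hm(D)\psi$ in \eqref{eq:consistent} gives $q_h(f,f)=o(1)\|f\|_h$, and so $\|f\|_h\to0$. The functions $m(D)\psi$ are dense in $L^2(\setR^2)$. Hence $Z_hI_h\psi-I_hm(D)^{-1}\psi\to0$ for all $\psi\in L^2(\setR^2)$. By iteration and uniform approximation of $F$ by polynomials,
\begin{align}\label{eq:local}
\lim_{h\to0}\spl F(Z_h)I_h\psi,I_h\psi\spr_\Gamma=\frac{\sigma_0}{4\pi^2}\int_{\setR^2}F(1/m)\,|\hat\psi|^2\dd\eta .
\end{align}

\textit{Step 3: the trace.} Partition $\Gamma$ into finitely many Borel sets, each relatively compact in a chart, and use that chart for the points of the set. Let $0<\delta<1$, and let $0\le\rho\in C_0^\infty(\setR^2)$ have integral $1$ and support in $\{|z|<\delta\}$. For $x=\Phi(y_0,0)$ and small $h$ define $\rho_{h,x}\in L^2(\Gamma)$ by
\[
\rho_{h,x}(\Phi(y,0)):=h^{-1}\sigma(y)^{-1}\rho((y-y_0)/h).
\]
Then $M_hf(x):=h^{-1}\spl f,\rho_{h,x}\spr_\Gamma$ is a mollification in the chart at scale $\delta h$. So $\|M_hf-f\|_\Gamma\le C\delta h\|\nabla_\Gamma f\|_\Gamma$.

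Let $(z_j,v_j)$ be the orthonormal eigenpairs of $Z_h$. If $F(z_j)\ne0$, then $\|v_j\|_h^2\le2/z_j\le C$. By the min-max principle and $\kappa_n\asymp n$ there are at most $Ch^{-2}$ such indices. Therefore
\[
\int_\Gamma\spl F(Z_h)\rho_{h,x},\rho_{h,x}\spr_\Gamma\dd S(x)=h^2\sum_jF(z_j)\|M_hv_j\|_\Gamma^2=h^2\Tr F(Z_h)+O(\delta),
\]
uniformly for small $h$. For fixed $\delta$ the integrand is bounded uniformly in $h$ and $x$. At the points of Step~2 we have $\|\rho_{h,x}-\sigma_0^{-1}I_h\rho\|_\Gamma\to0$. By \eqref{eq:local} and dominated convergence the left side tends to
\[
\frac1{4\pi^2}\int_\Gamma\int_{T_x\Gamma}F(1/m)\,|\hat\rho|^2\dd\xi\dd S .
\]
Here $\xi$ ranges over a bounded set, on which $\hat\rho=1+O(\delta)$. Letting $\delta\to0$ proves \eqref{eq:szego}.
\end{proof}

\subsection{The electromagnetic problem}
We say that the boundary values of a passive $a$ have \emph{constant phase} if there is $\alpha\in[0,\pi/2)$ such that $e^{-i\alpha}a(x)$ is Hermitian for almost all $x\in\Gamma$. Then $e^{-i\alpha}\beta_a>0$ by \eqref{eq:beta}. So $|\We(a)|=[\,|\beta_a|^2]>0$, which is the usual phase space volume of the symbol $\beta_a/|\xi|^2$.

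\begin{theorem}\label{thm:weyl}
If $\epsilon$, respectively $\mu$, has boundary values, then
\begin{align}\label{eq:log}
\lim_{n\to\infty}\frac1{\log n}\sum_{j\le n}(\lambda_j^0)^2=\omega^4\,\We(\epsilon),\quad\text{resp.}\quad
\lim_{n\to\infty}\frac1{\log n}\sum_{j\le n}(\lambda_j^\infty)^{-2}=\We(\mu).
\end{align}
If these boundary values have constant phase, then
\begin{align}\label{eq:weyl}
|\lambda_n^0|\sim\omega^2\sqrt{\frac{|\We(\epsilon)|}{n}},\quad\text{resp.}\quad|\lambda_n^\infty|\sim\sqrt{\frac{n}{|\We(\mu)|}} .
\end{align}
\end{theorem}
\begin{proof}
Let $(a,Y)$ be $(\epsilon,Y_0)$ or $(\mu,Y_\infty)$, and put $T_\phi:=\Re(e^{-i\phi}T_Y)$. We apply Proposition~\ref{prop:scalar} with $\phi$ and $\phi+\pi$. By \eqref{eq:TY} and (S1) we obtain
\begin{align}\label{eq:Tphi}
\lim_{n\to\infty}n\,s_n(T_\phi)^2=\big[(\Re(e^{-i\phi}\beta_a))^2\big].
\end{align}

Assume constant phase $\alpha$. Then \eqref{eq:Tphi} with $\phi=\alpha+\pi/2$ shows $\Im(e^{-i\alpha}T_Y)\in\So$. With $\phi=\alpha$ it follows that $n\,s_n(T_Y)^2\to|\We(a)|$. Lemma~\ref{lem:abstract}(c) and \eqref{eq:compare} give \eqref{eq:weyl}.

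In general we use the identity $T_Y^2=\sum_{l=0}^3i^l\,T_{l\pi/4}^2$ and its analogue for the number $\beta_a$. By (S4) and \eqref{eq:Tphi},
\[
\sum_{j\le n}\tau_j(T_Y)^2=\sum_{l=0}^3i^l\sum_{j\le n}s_j(T_{l\pi/4})^2+O(1)=\We(a)\log n+o(\log n).
\]
Let $(\lambda_j)$ be the list of eigenvalues which belongs to $Y$. The sequences $(\tau_j(T_Y)^2)$ and $(\tau(\lambda_j)^2)$ are rearrangements of each other, and both are $O(1/j)$. Their $n$-th partial sums thus differ by at most $2n$ terms of size $O(1/n)$. By \eqref{eq:tau}, $\tau(\lambda_j)^2$ differs from $\omega^{-4}\lambda_j^2$, respectively $\lambda_j^{-2}$, by $O(j^{-3/2})$. This proves \eqref{eq:log}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Main result}
\begin{theorem}\label{thm:main}
Let $\Omega\subset\setR^3$ be a bounded Lipschitz domain and $\omega>0$. Let $\epsilon,\mu\in L^\infty(\Omega)^{3\times3}$ satisfy $\Re\epsilon,\Re\mu\ge cI$ and $\Im\epsilon,\Im\mu\ge0$.
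\begin{enumerate}[(i)]
\item $\hat A(\lambda)$ is Fredholm if and only if $\lambda\ne0$. The non-zero spectrum consists of two infinite sequences of eigenvalues of finite algebraic multiplicity in $\{\Im\lambda\le0\}$, with
\[
|\lambda_n^0|\asymp n^{-1/2},\qquad|\lambda_n^\infty|\asymp n^{1/2}.
\]
The directions of $-\lambda_n^0$ and $1/\lambda_n^\infty$ accumulate only in $\Sigma_\theta$.
\item The closed span of the traces of the generalized eigenfunctions is the orthogonal complement of the finite dimensional space $\mathcal D$. It equals $\Lt$ if $\omega$ is not an eigenfrequency of the perfectly conducting cavity.
\item If $\epsilon$ and $\mu$ are Hermitian, all eigenvalues are real and semisimple, and $\mathcal D^\perp$ has an orthonormal basis of traces of eigenfunctions. There are infinitely many negative eigenvalues, which accumulate only at $0$, and infinitely many positive eigenvalues, which accumulate only at $+\infty$.
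\item If $\epsilon$ and $\mu$ have boundary values, then \eqref{eq:log} holds with the constants \eqref{eq:W}. If the boundary values have constant phase, in particular if they are Hermitian, then the Weyl laws \eqref{eq:weyl} hold. If $\epsilon=\mu=I$ near $\Gamma$, then \eqref{eq:vacuum} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (ii) are contained in Theorems~\ref{thm:fredholm} and~\ref{thm:existence}. In the case (iii), $U$ is an isometry by Lemma~\ref{lem:U} and has index zero by Theorem~\ref{thm:principal}. So $U$ is unitary, which together with (ii) gives the first sentence. The second follows from (i) with $\theta=0$. Part (iv) is Theorem~\ref{thm:weyl}. For \eqref{eq:vacuum} we use in addition $\We(I)=|\Gamma|/(4\pi)$ and (i) with $\theta=0$.
\end{proof}

Parts (i) and (iii) contain \cite[Proposition~6.1]{Halla19}.

\subsection{Remarks on the assumptions}
Neither of the two hypotheses of the Weyl laws can be omitted. Without boundary values, the two-sided bounds in (i) cannot be improved to asymptotics of the form \eqref{eq:weyl}, even in the selfadjoint case.

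\begin{proposition}
On every bounded Lipschitz domain there is a measurable $a\colon\Omega\to\{1,2\}$ such that for $\epsilon=\mu=aI$ and every $\omega>0$ neither $n^{1/2}|\lambda_n^0|$ nor $n^{-1/2}|\lambda_n^\infty|$ converges.
\end{proposition}
\begin{proof}
For $\{1,2\}$-valued $a,a'$ we have $K_a-K_{a'}=L_{a'}^*(a-a')L_a$, because $L_ag-L_{a'}g\in\nabla H^1_0(\Omega)$. The operator $L_{a'}$ is compact and the $L_a$ are uniformly bounded. So for fixed $a'$ the norm $\|K_a-K_{a'}\|$ is arbitrarily small, uniformly in $a$, if $a=a'$ outside a sufficiently thin boundary layer.

Let $m_l$ be $1$ for odd and $2$ for even $l$, and let $a_1:=1$. Suppose that $a_l=m_l$ near $\Gamma$. By Proposition~\ref{prop:scalar} there is $n_l\ge l$ with
\[
\big|n_l^{1/2}s_{n_l}(K_a)-m_l\sqrt{|\Gamma|/(4\pi)}\big|<1/l
\]
for $a=a_l$. Choose a boundary layer, less than half as wide as all previous ones, such that this inequality persists for every $\{1,2\}$-valued $a$ which equals $a_l$ outside the layer. Let $a_{l+1}$ be $m_{l+1}$ in the layer and $a_l$ outside. For the pointwise limit $a$ of the $a_l$, the sequence $n^{1/2}s_n(K_a)$ does not converge. Since $K_a$ is selfadjoint, the claim follows from \eqref{eq:TY}, Lemma~\ref{lem:abstract}(c) and \eqref{eq:compare}.
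\end{proof}

If the phase varies, the phase space volume $[\,|\beta_a|^2]$ can give the wrong constant, even for analytic data. The mechanism is known from examples of nonselfadjoint elliptic operators, see \cite{Seeley,AM}.

\begin{proposition}
Let $\Omega$ be the unit ball and $\epsilon=\mu=a_z:=(1+i+z(x_1+ix_2))I$ with $z\in\setC$, $|z|<1$. Then $|\lambda_n^0|\sim\omega^2\sqrt{2/n}$ and $|\lambda_n^\infty|\sim\sqrt{n/2}$, whereas $[\,|\beta_{a_z}|^2]=2+\frac23|z|^2$.
\end{proposition}
\begin{proof}
The last formula is the mean of $|1+i+z(x_1+ix_2)|^2$ over the sphere. For $z=0$ the asymptotics are \eqref{eq:weyl}. So it suffices to show that the eigenvalues do not depend on $z$.

Since $\Im a_z>0$ we have $N=\{0\}$, and $U=U_z$ is holomorphic in $z$. Rotations about the $x_3$-axis show that $U_z$ and $U_{e^{i\phi}z}$ are unitarily equivalent. Fix $z_0$ and $\zeta\ne\pm1$, and take a closed disc around $\zeta$ which contains no other point of the spectrum of $U_{z_0}$. For $z$ near $z_0$ the Riesz projection $\Pi_z$ of $U_z$ for this disc is holomorphic and has finite rank. The holomorphic functions $\Tr(U_z^l\Pi_z)$, $l\ge0$, are invariant under small rotations of $z$ and hence constant. Thus the algebraic multiplicity of $\zeta$ is locally constant in $z$, and so it is constant.
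\end{proof}

For variable phase, Theorem~\ref{thm:main} gives the exact order and the averaged law \eqref{eq:log}. We do not know whether $n^{-1/2}|\lambda_n^\infty|$ always converges in that case.

\subsection{Modified electromagnetic Stekloff eigenvalues}
The modified problem of \cite{CLM}, in the form of \cite[Section~6.3]{Halla19}, is posed in $H(\curl;\Omega)$, and its boundary term is $\lambda\spl Su,Sv\spr_\Gamma$. Here $S\colon H(\curl;\Omega)\to G$ is the continuous extension of $Pr\gamma$. By \eqref{eq:green}, $S=L_\mu^*\curl$. Let $A_S(\lambda)$ be the corresponding operator, and let $\hat A_S(\lambda)$ be its restriction to the orthogonal complement of $\ker A_S(0)\cap\ker S$.

\begin{proposition}
Under Assumption~\ref{ass} the non-zero eigenvalues of $\hat A_S(\cdot)$ form one infinite sequence. It has the order and the limiting directions stated for $(\lambda_n^\infty)$ in Theorem~\ref{thm:existence}, and Theorem~\ref{thm:weyl} holds for it in place of $(\lambda_n^\infty)$. The closed span of the images under $S$ of the generalized eigenfunctions has finite codimension in $G$.
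\end{proposition}
\begin{proof}
The space $\{u\in H(\curl;\Omega)\colon\epsilon u\perp\nabla H^1(\Omega)\}$ is a complement of $\nabla H^1(\Omega)$. On it \eqref{eq:regular} gives $\|u\|_\Omega\le C\|w\|_\Omega$, so it embeds compactly in $\LO$. Also $S$ is compact. As in Theorem~\ref{thm:fredholm}, $A_S(\lambda)$ is therefore Fredholm of index zero, now for all $\lambda$, and $\hat A_S(i\omega)$ is bijective. As in Lemma~\ref{lem:U}, the eigenvalues $\lambda$ correspond to the eigenvalues $(\lambda-i\omega)^{-1}$ of $T_S:=S\hat A_S(i\omega)^{-1}S^*$ on $G$. Since $\Im A_S(i\omega)\le0$, we have $\Im T_S\ge0$.

For $f\in G$ let $u:=\hat A_S(i\omega)^{-1}S^*f$, so that $\|u\|_{H(\curl;\Omega)}\le C\|Jf\|_\Gamma$. The field
\[
u':=\mu^{-1}\curl u-L_\mu(f+i\omega Su)
\]
satisfies $\spl u',\curl v\spr_\Omega=\omega^2\spl\epsilon u,v\spr_\Omega$ for all $v\in H(\curl;\Omega)$. Hence $u'\in X_\mu$, $\gamma u'=0$ and $\|u'\|_X\le C\|Jf\|_\Gamma$. Now
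\[
T_Sf=L_\mu^*\curl u=K_\mu f+i\omega K_\mu Su+L_\mu^*\mu u' .
\]
By Lemma~\ref{lem:compact} this shows $T_SP\in K_\mu+\Rem$. So Assumption~\ref{ass:abstract} holds for $T_S$ on $H=G$, and Lemma~\ref{lem:abstract} applies with $Y=G\ominus\ker T_S$. The proofs of Theorems~\ref{thm:existence} and~\ref{thm:weyl} for $Y_\infty$ now apply with $\tau(\lambda)=(\lambda-i\omega)^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M.~S. Agranovich and A.~S. Markus, \emph{On spectral properties of elliptic pseudo-differential operators far from self-adjoint ones}, Z. Anal. Anwendungen \textbf{8} (1989), 237--260.

\bibitem{BBCD}
F.~Ben Belgacem, C.~Bernardi, M.~Costabel, and M.~Dauge, \emph{Un r\'esultat de densit\'e pour les \'equations de Maxwell}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 731--736.

\bibitem{BCS}
A.~Buffa, M.~Costabel, and D.~Sheen, \emph{On traces for $\mathbf H(\mathbf{curl},\Omega)$ in Lipschitz domains}, J. Math. Anal. Appl. \textbf{276} (2002), 845--867.

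\bibitem{CCMM}
F.~Cakoni, D.~Colton, S.~Meng, and P.~Monk, \emph{Stekloff eigenvalues in inverse scattering}, SIAM J. Appl. Math. \textbf{76} (2016), 1737--1763.

\bibitem{CLM}
J.~Cama\~no, C.~Lackner, and P.~Monk, \emph{Electromagnetic Stekloff eigenvalues in inverse scattering}, SIAM J. Math. Anal. \textbf{49} (2017), 4376--4401.

\bibitem{Cogar}
S.~Cogar, \emph{Existence and stability of electromagnetic Stekloff eigenvalues with a trace class modification}, Inverse Probl. Imaging \textbf{15} (2021), 723--744.

\bibitem{Demchenko}
M.~N. Demchenko, \emph{Nonunique continuation for the Maxwell system}, J. Math. Sci. (N.Y.) \textbf{185} (2012).

\bibitem{GK1}
I.~C. Gohberg and M.~G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Transl. Math. Monographs, vol.~18, Amer. Math. Soc., 1969.

\bibitem{GK2}
I.~C. Gohberg and M.~G. Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Transl. Math. Monographs, vol.~24, Amer. Math. Soc., 1970.

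\bibitem{Halla19}
M.~Halla, \emph{Electromagnetic Stekloff eigenvalues: existence and behavior in the selfadjoint case}, arXiv:1909.01983 (2019).

\bibitem{Halla21}
M.~Halla, \emph{Electromagnetic Steklov eigenvalues: approximation analysis}, ESAIM Math. Model. Numer. Anal. \textbf{55} (2021), 57--76.

\bibitem{Halla23}
M.~Halla, \emph{On the existence and stability of modified Maxwell Steklov eigenvalues}, SIAM J. Math. Anal. \textbf{55} (2023).

\bibitem{KLP}
M.~Karpukhin, J.~Lagac\'e, and I.~Polterovich, \emph{Weyl's law for the Steklov problem on surfaces with rough boundary}, arXiv:2204.05294 (2022).

\bibitem{LSZ}
S.~Lord, F.~Sukochev, and D.~Zanin, \emph{Singular traces: theory and applications}, De Gruyter Studies in Mathematics, vol.~46, De Gruyter, 2012.

\bibitem{Monk}
P.~Monk, \emph{Finite element methods for Maxwell's equations}, Oxford University Press, 2003.

\bibitem{Ponge}
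R.~Ponge, \emph{Connes' integration and Weyl's laws}, arXiv:2107.01242 (2021).

\bibitem{Rozenblum}
G.~Rozenblum, \emph{Weyl asymptotics for Poincar\'e--Steklov eigenvalues in a domain with Lipschitz boundary}, arXiv:2304.04047 (2023).

\bibitem{Seeley}
R.~Seeley, \emph{A simple example of spectral pathology for differential operators}, Comm. Partial Differential Equations \textbf{11} (1986), 595--598.

\bibitem{Weber}
Ch.~Weber, \emph{A local compactness theorem for Maxwell's equations}, Math. Methods Appl. Sci. \textbf{2} (1980), 12--25.

\end{thebibliography}
\end{document}
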